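\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Os}{O^{*}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\nm}[1]{\lVert #1 \rVert}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Prob}{Prob}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
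\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}

\title[Resultants and residues over $\Z$]
{On the bit complexity of multivariate resultants and residues over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A system of $k+1$ integral forms of degree $d$ in $k+1$ variables with $b$-bit coefficients has size about $N = d^k b$, and so does its resultant.
For each fixed $k$, we give a randomized algorithm for the resultant that uses $O(N^{1+\varepsilon})$ bit operations on almost all such systems, provided that $b \geq 10k \log_2 d$.
For every system, the same time suffices to compute an integer with exactly the same prime divisors as the resultant.
Both results come from an almost linear algorithm for the exact value of a Grothendieck residue, which extracts its $p$-adic digits from products in a \v{C}ech--Koszul algebra.
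\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

The elimination of variables is one of the oldest computational problems in algebra, and the resultant is its basic invariant.
In this paper, we study the number of bit operations needed to evaluate Macaulay's resultant $\Res(f)$ of a system $f = (f_0, \dots, f_k)$ of integral forms in $k+1$ variables.
We keep $k$ fixed, since even the vanishing of the resultant is NP-hard to decide when $k$ is part of the input (see Grenet, Koiran, and Portier \cite{GKP13}).
If the forms have degree $d$ and $b$-bit coefficients, then the input has about $N = d^k b$ bits, and the output has at most $O(N \log N)$ bits.
The natural question is whether $O(N^{1+\varepsilon})$ bit operations suffice.

The standard approach, which goes back to Collins \cite{Col71}, is to work modulo many primes.
For $k = 1$, the fast Euclidean algorithm then gives the bound $\Ot(d^2 b)$ (see \cite[Chapter 11]{GG13}).
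For general $k$, Canny, Kaltofen, and Lakshman \cite{CKL89} evaluate the resultant with $\Ot(d^{2k})$ field operations.
More recently, van der Hoeven and Lecerf \cite{HL21b} solve sufficiently generic systems over $\Q$ in time nearly linear in the size of a full description of the solutions, which is about $d^{2k} b$.
No method of either kind can cost much less than $d^k N$.
Indeed, the first kind treats about $N$ primes and spends at least $d^k$ operations on each, and the second kind writes down about $d^k$ numbers of $N$ bits.

The situation is better when $\Z$ is replaced by $\F_q[y]$ and $k = 1$.
Kedlaya and Umans \cite{KU11} found almost linear algorithms over finite fields for modular composition and for its transpose, the power projection of Shoup \cite{Sho94}.
Poteaux and Schost \cite{PS13} extended them to triangular sets.
Using the reduction algorithm of van der Hoeven and Larrieu \cite{HL19}, van der Hoeven and Lecerf \cite{HL21a} then computed generic bivariate resultants in almost linear time.
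Villard \cite{Vil23} obtained the same bound for the last invariant factor of any nonsingular Sylvester matrix, which is the resultant in the generic case.
These algorithms divide polynomials with respect to both variables, and they rely on genericity or on a change of variables to control the zeros at infinity.
Over $\Z$ there are carries, and the archimedean place cannot be moved.

In this paper, we answer the question affirmatively for almost all inputs, in any fixed number of variables.
We write $\mathcal{F}(d, b)$ for the set of systems $f$ of degree $d$ whose coefficients are integers of absolute value at most $2^b$.
Our first main result is as follows.

\begin{thm}\label{thm:main}
Let $k \geq 1$ and $\varepsilon > 0$ be fixed.
There is a randomized algorithm with the following properties.
\begin{itemize}
\item[(i)]
For every $f \in \mathcal{F}(d, b)$, it returns $\Res(f)$ with probability at least $3/4$.
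\item[(ii)]
Its expected running time is $O((d^k b)^{1+\varepsilon})$ for all $f$ outside a subset of $\mathcal{F}(d, b)$ whose proportion tends to $0$ as $d \to \infty$, uniformly for $b \geq 10 k \log_2 d$.
\end{itemize}
\end{thm}

The exponent is optimal up to $\varepsilon$.
We know of no earlier bound below $d^{2k} b$, even for random inputs.
If we ask only for the primes modulo which the system has a zero, then no input has to be excluded.
This is our second main result.

\begin{thm}\label{thm:support}
Let $k \geq 1$ and $\varepsilon > 0$ be fixed.
There is a randomized algorithm which, for every $f \in \mathcal{F}(d, b)$, runs in expected time $O((d^k b)^{1+\varepsilon})$ and returns, with probability at least $3/4$, an integer that is divisible by exactly the same primes as $\Res(f)$.
\end{thm}

\begin{rem}\label{rem:worst}
We do {\it not} obtain an almost linear bound for the resultant itself in the worst case.
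The running time in Theorem \ref{thm:main} is $O(N^{1+\varepsilon} \log(2\gamma(f)))$, where $\gamma(f)$ is the greatest common divisor of $\Res(f)$ and one of its directional derivatives (Proposition \ref{prop:adaptive}).
This integer can be large.
For example, it is divisible by $2^{k d^k - 1}$ if $\Res(f) \neq 0$ and all the $f_i$ are congruent modulo $2$.
For such inputs Theorem \ref{thm:main} gives no improvement.
\end{rem}

We fix our conventions in \S \ref{ss:form}.
In \S \ref{ss:finer}, we state the theorem on residues from which Theorems \ref{thm:main} and \ref{thm:support} will be derived, and in \S \ref{ss:outline} we explain how it is proved.

\subsection{The formulation of the problem}\label{ss:form}

\subsubsection{Notation}\label{sss:not}

Throughout, $k \geq 1$ is fixed, $d \geq 2$, and $b \geq 1$.
We put
\[
D = d^k, \qquad N = Db, \qquad B = b + \lceil \log_2 d \rceil, \qquad \sigma = (k+1)(d-1).
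\]
The variables are $x = (x_0, \dots, x_k)$.
For a Laurent polynomial $g$, let $\nm{g}$ be the sum of the absolute values of its coefficients.

Time means the number of bit operations on a random access machine, and $\Ot$ hides logarithmic factors.
We freely use the quasi-linear algorithms of \cite{GG13} for multiplication, greatest common divisors, Chinese remaindering, rational reconstruction, univariate evaluation and interpolation, and power series.

We also fix a large integer $m$.
We write $\Os(X)$ for a bound of the form
\[
O\bigl(X \cdot D^{c/m} (\log N)^{c'}\bigr),
\]
where $c$ {\it depends only on $k$}, while $c'$ and all implied constants may depend on $k$ and $m$.
Thus $\Os(DB) = O(N^{1+\varepsilon})$ once $m$ is large in terms of $k$ and $\varepsilon$.

\subsubsection{The resultant}\label{sss:resultant}

We refer to \cite{Jou91} or \cite[Chapter 3]{CLO05} for the following facts.
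The resultant is an irreducible integral polynomial in the coefficients of $f$, homogeneous of degree $D$ in each $f_i$.
Over a field $K$, it vanishes exactly when the $f_i$ have a common zero in $\bP^k(\overline{K})$.
It is normalized by $\Res(v) = 1$, where
\[
v = (x_0^d, \dots, x_k^d).
\]
A permutation of the $f_i$ changes it at most by a sign, and a linear substitution $g$ multiplies it by $\det(g)^{d^{k+1}}$.

Suppose that the restrictions of $f_0, \dots, f_{k-1}$ to $x_k = 0$ have a nonzero resultant $R'$.
Then $A = K[x]/(f_0, \dots, f_{k-1}, x_k - 1)$ has dimension $D$, and Poisson's formula says that
\begin{equation}\label{eq:Poisson}
\Res(f) = (R')^d \Norm_{A/K}(f_k).
\end{equation}

\subsubsection{The residue}\label{sss:residue}

A {\it certificate} for $f$ over a commutative ring $R$ is a matrix $(r_{ji})_{0 \leq i, j \leq k}$ such that $r_{ji} \in R[x, x_j^{-1}]$ is homogeneous of degree $-d$ and
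\[
\sum_{i=0}^k r_{ji} f_i = 1 \qquad (0 \leq j \leq k).
\]
For a form $h$ of degree $\sigma$, the Grothendieck residue is given by
\begin{equation}\label{eq:res}
\res_f(h) = \text{the coefficient of $(x_0 \cdots x_k)^{-1}$ in $h \det(r_{ji})$}.
\end{equation}
We write $\Jac(f)$ for the Jacobian determinant.
The next proposition collects classical facts; see Scheja and Storch \cite{SS75} and Kreuzer and Kunz \cite{KK87}.

\begin{prop}\label{prop:classical}
Let $K$ be a field and $I = (f_0, \dots, f_k) \subset K[x]$.
\begin{itemize}
\item[(1)]
If $\Res(f) \neq 0$, then $f$ is a regular sequence and $I$ contains all forms of degree $> \sigma$.
In particular, there is a certificate in which each $x_j^{\sigma+1} r_{ji}$ is a polynomial.
\item[(2)]
If $\Res(f) \neq 0$, then $\res_f$ does not depend on the certificate, and its kernel is the part $I_\sigma$ of degree $\sigma$.
We have $\res_f(\Jac(f)) = d^{k+1}$.
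If $f_i = \sum_j f_{ij} x_j$ with forms $f_{ij}$ of degree $d-1$, then $\res_f(\det(f_{ij})) = 1$.
\item[(3)]
In the situation of \eqref{eq:Poisson}, put $J = \det(\partial f_i/\partial x_j)_{0 \leq i, j < k}$.
There is a linear form $\lambda_0$ on $A$ that vanishes on the polynomials of degree $< k(d-1)$ and satisfies $\Tr_{A/K}(a) = \lambda_0(aJ)$ for all $a \in A$.
\end{itemize}
\end{prop}

Let $f$ be integral and let $p \nmid \Res(f)$ be a prime.
By (1) and Nakayama's lemma in degree $\sigma + 1$, there is a certificate over the localization $\Z_{(p)}$.
Hence $\res_f(h) \in \Z_{(p)}$ for every integral $h$.

\subsection{A finer theorem for residues}\label{ss:finer}

The core of this paper is the following statement, which involves no genericity and no conditioning.

\begin{thm}\label{thm:residue}
Let $k \geq 1$ and $\varepsilon > 0$ be fixed.
Let $f \in \mathcal{F}(d, b)$ satisfy $\Res(f) \neq 0$, and let $h$ be an integral form of degree $\sigma$ with coefficients of absolute value at most $2^b$.
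Then the rational number $\res_f(h)$ can be computed by a Las Vegas algorithm in expected time $O((d^k b)^{1+\varepsilon})$.
\end{thm}

The case $k = 1$ already has a concrete consequence.

\begin{cor}\label{cor:recurrence}
Let $F, G \in \Z[z]$ have degree at most $n$ and coefficients of absolute value at most $2^b$, and suppose $G(0) \neq 0$.
Then the coefficient of $z^n$ in $F/G$ can be computed by a Las Vegas algorithm in expected time $O((nb)^{1+\varepsilon})$.
\end{cor}

In other words, the $n$-th term of an integral linear recurrence of any order $r \leq n$ can be computed in a time that does not depend on $r$.
The algorithms of Fiduccia \cite{Fid85} and of Bostan and Mori \cite{BM21} take time $\Ot(rnb)$.

\subsection{The strategy of the proof and the plan of the paper}\label{ss:outline}

A certificate over $\Q$ has about $D$ coefficients of about $N$ bits, so we cannot afford to use \eqref{eq:res} directly.
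Instead we compute $O(D)$ digits of $\res_f(h)$ in a base $\rho$, which is a power of a small prime $p \nmid \Res(f)$.

Consider first the lifting method of Dixon \cite{Dix82} for a linear system.
After $n$ steps, all later digits are determined by a remainder with small entries.
Storjohann \cite{Sto05} showed that one can jump to a distant remainder without computing the digits in between.
Our main observation is that, for the residue, the remainders can be taken in an {\it algebra} with fast multiplication, in such a way that the product of an $n$-th remainder and an $n'$-th remainder is an $(n+n')$-th remainder.
Then all the digits can be read off from the values of one linear form on the monomials in $m$ fixed remainders.
This is a power projection problem.
The algebra is not commutative, but it is triangular, and this suffices for the method of Kedlaya and Umans.

The sections are arranged as follows.
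\begin{itemize}
\item[\S\S \ref{s:KU}--\ref{s:modp}.]
We recall power projection in the form we need.
We then compute a certificate and the resultant modulo one prime, by induction on the number of variables.
\item[\S \ref{s:red}.]
We derive Theorems \ref{thm:main} and \ref{thm:support} and Corollary \ref{cor:recurrence} from Theorem \ref{thm:residue}.
The denominator of a suitable residue is $\pm\Res(f)/\gamma(f)$, and a sieve shows that $\gamma(f)$ is usually small.
\item[\S \ref{s:alg}.]
We construct the algebra and the remainders, and we show how to keep both their degrees and their coefficients small.
\item[\S \ref{s:digits}.]
We extract the digits and prove Theorem \ref{thm:residue}.
\end{itemize}

\section{Power projection over the integers}\label{s:KU}

The following lemma is a version of the algorithm of Kedlaya and Umans \cite{KU11}.
Since $m$ is fixed, the proof is short, and we include it.
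For $e = (e_0, \dots, e_{m-1})$ we write $a^e = a_0^{e_0} \cdots a_{m-1}^{e_{m-1}}$.

\begin{lem}\label{lem:KU}
Let $T = O(D^{1/m})$ and $\log_2 N \leq \beta \leq N^{O(1)}$.
Let $a_0, \dots, a_{m-1}$ be integral Laurent polynomials in $k$ variables, with exponents of absolute value $O(d)$ and with $\nm{a_i} \leq 2^\beta$.
Let $V$ be the group of integral Laurent polynomials with exponents of absolute value at most $w$, where $w = O(Td)$ is so large that $a^e \in V$ for all $e \in \{0, \dots, T-1\}^m$.
Then each of the following can be computed in time $\Os(D\beta)$.
\begin{itemize}
\item[(1)]
All the integers $\mu(a^e)$, where $\mu: V \to \Z$ is a linear form given by its values on the monomials, which have absolute value at most $2^\beta$.
\item[(2)]
The sum $\sum_e c_e a^e$, for given integers $c_e$ with $|c_e| \leq 2^\beta$.
\end{itemize}
\end{lem}

\begin{proof}
A Kronecker substitution identifies $V$ with the group of Laurent polynomials in one variable with exponents in $[-L, L]$, where $2L+1 = (2w+1)^k = \Os(D)$.
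The integers to be computed have $O(T\beta)$ bits.
Hence it suffices to solve each problem in time $\Os(D)$ modulo each of the first $O(T\beta)$ primes $q > 2L+1$.
These primes have $O(\log N)$ bits.

Fix $q$.
For $u = 1, \dots, 2L+1$, we compute the point $\mathbf{a}_u = (a_0(u), \dots, a_{m-1}(u)) \in \F_q^m$.
In (1), we solve a transposed Vandermonde system in quasi-linear time (see \cite{CKL89}) to write $\mu(g) = \sum_u \omega_u g(u)$.
In (2), we will interpolate at the end.
So it remains to compute
\[
\sum_u \omega_u \mathbf{a}_u^e \quad \text{for all $e$},
\qquad \text{or} \qquad
\sum_e c_e \mathbf{a}_u^e \quad \text{for all $u$}.
\]
We lift all the data to integers in $[0, q)$.
The sums then have $O(T \log N)$ bits, so they are determined by their classes modulo the primes $q' \leq Q$, for some $Q = O(T \log N)$ with $Q \geq T$.

Modulo $q'$, the points $\mathbf{a}_u$ lie in $\F_{q'}^m$.
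The matrix $(\mathbf{a}^e)_{\mathbf{a} \in \F_{q'}^m,\, e}$ is the $m$-th tensor power of a $q' \times T$ matrix.
Hence it, or its transpose, can be applied to a vector with $O(Q^{m+1})$ operations.
In (1), we add up the weights $\omega_u$ belonging to the same point and apply the transpose.
In (2), we apply the matrix and look up the values.
Since $Q^{m+2} = \Os(D)$, the lemma follows.
\end{proof}

By lifting the coefficients, we may also use Lemma \ref{lem:KU} over $\F_p$ when $p \leq N^{O(1)}$.
The time is then $\Os(D)$.

\section{Construction of a certificate modulo a prime}\label{s:modp}

We state the result of this section in \S \ref{ss:modp_state}.
It is proved in \S \ref{ss:modp_pf}, after the preparation in \S \ref{ss:lift}.
The use of power projection in a quotient algebra follows \cite{PS13}, \cite{HL21a}, and \cite{Vil23}.
What we add is an induction that provides fast arithmetic in this algebra for any number of variables.

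\subsection{Statement}\label{ss:modp_state}

Let $\cP$ be the set of primes in $[N^{c_1}, 2N^{c_1}]$, where $c_1$ is a sufficiently large constant depending on $k$.
In particular, $p > D$ for all $p \in \cP$.

\begin{prop}\label{prop:modp}
There is a randomized algorithm which, given $p \in \cP$ and $f$ modulo $p$, runs in time $\Os(D)$ and either fails or returns the following:
\begin{itemize}
\item the class of $\Res(f)$ in $\F_p$, which is then nonzero;
\item a certificate over $\F_p$ in which each $x_j^{\sigma+1} r_{ji}$ is a polynomial.
\end{itemize}
If $p \nmid \Res(f)$, the probability of failure is $O(d^{k+1}/p)$.
\end{prop}

For $0 \leq s \leq k$, let $f_i^{(s)} \in \F_p[x_0, \dots, x_s]$ be the restriction of $f_i$ to $x_{s+1} = \dots = x_k = 0$.
We put
\[
I_s = (f_0^{(s)}, \dots, f_s^{(s)}), \qquad
I_s' = (f_0^{(s)}, \dots, f_{s-1}^{(s)}), \qquad
R_s = \Res(f_0^{(s)}, \dots, f_s^{(s)}).
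\]

By a {\it linear program} we mean a straight-line program over $\F_p$ that uses only additions and multiplications by constants.
All the programs below can be written down in time quasi-linear in their length, up to factors $(\log p)^{O(1)}$.

\begin{defn}\label{defn:div}
A {\it division at level $s$} is a family $\Div_s$ of linear programs, one of length $\Ot((\nu+d)^s)$ for each $\nu \geq 0$, with the following property.
The input is a form $h \in \F_p[x_0, \dots, x_s]$ of degree $\nu$, the output is a tuple $(q_0, \dots, q_s)$ of forms of degree $\nu - d$, and $h = \sum_i q_i f_i^{(s)}$ whenever $h \in I_s$.
\end{defn}

\subsection{Lifting from a hyperplane}\label{ss:lift}

Let $s \geq 1$.
Suppose that $R_{s-1} \neq 0$ and that $\Div_{s-1}$ is available.
Then $f_0^{(s)}, \dots, f_{s-1}^{(s)}, x_s$ is a homogeneous system of parameters, so $x_s$ is a non-zero-divisor modulo $I_s'$.

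\begin{lem}\label{lem:lift}
Let $0 \leq t \leq \nu + 1$.
There is a linear program of length $\Ot((\nu+d)^s)$ which, for every form $h \in I_s' + (x_s^t)$ of degree $\nu$, computes forms $q_i$ and $h'$ such that
\[
h = \sum_{i < s} q_i f_i^{(s)} + x_s^t h'.
\]
\end{lem}

\begin{proof}
We compute the $q_i$ from $h$ modulo $x_s^t$ by recursion on $t$.
The case $t = 0$ is trivial, and for $t = 1$ we apply $\Div_{s-1}$ to $h|_{x_s = 0}$.
Otherwise write $t = t_1 + t_2$ with $t_1 = \lfloor t/2 \rfloor$.
The first recursive call gives $h = \sum_i q_i' f_i^{(s)} + x_s^{t_1} h_1$.
Since $x_s$ is a non-zero-divisor modulo $I_s'$, we have $h_1 \in I_s' + (x_s^{t_2})$.
We compute $h_1$ modulo $x_s^{t_2}$, obtain $q_i''$ from a second call, and put $q_i = q_i' + x_s^{t_1} q_i''$.

Apart from the two calls, this needs $O(1)$ products modulo $x_s^t$, which take $\Ot(t(\nu+d)^{s-1})$ operations.
Division by $x_s^{t_1}$ is performed by discarding the lower terms, so all steps are linear and are defined for all inputs.
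Summing over the recursion and computing $h'$ at the end, we obtain the stated length.
\end{proof}

Put $\tau = s(d-1)$ and $A_s = \F_p[x_0, \dots, x_s]/(I_s', x_s - 1)$.
By Proposition \ref{prop:classical}(1) at level $s-1$, every form of degree $\nu \geq \tau$ lies in $I_s' + (x_s^{\nu - \tau})$.
Thus Lemma \ref{lem:lift} replaces any polynomial of degree at most $\nu$ in $x_0, \dots, x_{s-1}$ by a polynomial of degree at most $\tau$ with the same class in $A_s$.
In particular, we can multiply in $A_s$ in time $\Os(D)$.

\subsection{The proof of Proposition \ref{prop:modp}}\label{ss:modp_pf}

\begin{lem}\label{lem:step}
In the situation of \S \ref{ss:lift}, we can compute $R_s$ in time $\Os(D)$.
If $R_s \neq 0$, then $\Div_s$ is available after a precomputation of the same cost.
\end{lem}

\begin{proof}
We first determine the trace form of $A_s$.
Applying $\Div_{s-1}$ to the forms $x_j^{\tau+1}$ gives a certificate at level $s-1$.
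By \eqref{eq:res}, we obtain the residue at level $s-1$ as an explicit linear form on the forms of degree $\tau$.
For $a \in A_s$, let $\lambda(a)$ be the residue of the part of degree $\tau$ of a representative of degree at most $\tau$.
This is well-defined.
Indeed, since $x_s$ is a non-zero-divisor modulo $I_s'$, a representative of zero becomes an element of $I_s'$ when it is homogenized to degree $\tau$, so its part of degree $\tau$ lies in $I_{s-1}$.

The form $\lambda$ is nonzero, and by Proposition \ref{prop:classical}(2) its kernel consists of the classes of the polynomials of degree $< \tau$.
The form $\lambda_0$ of Proposition \ref{prop:classical}(3) is therefore a multiple of $\lambda$.
As $\lambda_0(J) = \Tr(1) = d^s \neq 0$, we get
\[
\Tr(a) = d^s \lambda(aJ)/\lambda(J).
\]
Let $T$ be the least integer with $T^m > D$.
On the polynomials of degree $O(Td)$, the right hand side is computed by a linear program of length $\Os(D)$.
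By the transposition principle \cite[Theorem 13.20]{BCS97}, we obtain the traces of all the monomials of degree $O(Td)$ in time $\Os(D)$.

Let $g \in A_s$ be the class of $f_s^{(s)}$.
By repeated squaring, we find representatives $a_i$ of $g^{T^i}$ of degree at most $\tau$, for $0 \leq i < m$.
Lemma \ref{lem:KU}(1) yields $\Tr(g^n)$ for all $n \leq d^s$.
Since $p > D$, Newton's identities give the characteristic polynomial of $g$, and \eqref{eq:Poisson} gives $R_s$.

Suppose $R_s \neq 0$.
The Cayley--Hamilton theorem expresses $g^{-1}$ as a polynomial in $g$.
We evaluate it by Lemma \ref{lem:KU}(2), reduce the degree, and homogenize.
The outcome is a form $u$ of degree $\tau$ such that
\[
u f_s^{(s)} \equiv x_s^{\tau+d} \pmod{I_s'}.
\]
Now we can describe $\Div_s$.
For $\nu < d$ it returns zero.
Let $h \in I_s$ have degree $\nu \geq d$, and write $h \equiv q f_s^{(s)}$ modulo $I_s'$.
Then $hu \equiv x_s^{\tau+d} q$.
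Hence Lemma \ref{lem:lift}, applied to $hu$ with $t = \tau + d$, gives a form $h'$ with $h' \equiv q$ modulo $I_s'$.
We put $q_s = h'$.
Applying Lemma \ref{lem:lift} to $h - q_s f_s^{(s)} \in I_s'$ with $t = \nu+1$, we get $q_0, \dots, q_{s-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:modp}]
We choose a random square matrix $g$ of size $k+1$ over $\F_p$ and, if it is invertible, replace $f$ by $f \circ g$.
This takes time $\Os(D)$, because $g$ is a product of $O(1)$ elementary matrices, each of which acts by a permutation, a scaling, or univariate Taylor shifts.

If $R_0 \neq 0$, then $\Div_0$ is the division by a monomial.
We apply Lemma \ref{lem:step} for $s = 1, \dots, k$, and we report failure if $\det(g)$ or some $R_s$ vanishes.
Otherwise we have $\Res(f) = \det(g)^{-d^{k+1}} R_k$.
We obtain the certificate by applying $\Div_k$ to the forms $(x_j \circ g)^{\sigma+1}$ and returning to the original coordinates.

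Suppose $p \nmid \Res(f)$.
Then $f_0, \dots, f_s$ cut out a subset of codimension $s+1$ of $\bP^k$ modulo $p$, which a general linear subspace of dimension $s$ does not meet.
Hence $\det(g) \prod_s R_s$ is a nonzero polynomial in the entries of $g$.
Its degree is $O(d^{k+1})$, and the Schwartz--Zippel lemma bounds the probability of failure.
\end{proof}

\section{Reduction of the main results to Theorem \ref{thm:residue}}\label{s:red}

In \S \ref{ss:denom}, we compare the denominators of residues with the resultant.
In \S \ref{ss:sieve}, we show that for most systems they differ very little.
The deductions are made in \S \ref{ss:deduce}.

\subsection{The denominators of residues}\label{ss:denom}

Following Canny \cite{Can90}, we consider
\[
P_f(t) = \Res(f + tv) \in \Z[t].
\]
It is monic of degree $(k+1)D$.
If $t \in \C$ is a root, we evaluate $f_j + t x_j^d$ at a common zero whose largest coordinate is $x_j = 1$, and find $|t| \leq \nm{f_j}$.
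Consequently
\begin{equation}\label{eq:heights}
|\Res(f)| \leq 2^{O(DB)}, \qquad |\disc(P_f)| \leq 2^{O(D^2 B)}.
\end{equation}

\begin{defn}\label{defn:gamma}
We put $\gamma(f) = \gcd(P_f(0), P_f'(0))$ if $\Res(f) \neq 0$, and $\gamma(f) = 1$ otherwise.
\end{defn}

\begin{lem}\label{lem:logder}
Suppose $\Res(f) \neq 0$, and let $h_f$ be the coefficient of $t$ in $\Jac(f + tv)$.
Then
\[
\res_f(h_f) = d \cdot P_f'(0)/P_f(0).
\]
\end{lem}

\begin{proof}
We work over $\C$.
A permutation of the $f_i$ multiplies both $\Jac$ and $\res_f$ by its sign.
So it is enough to prove, for each form $g$ of degree $d$, that
\[
\res_f(\Jac(f_0, \dots, f_{k-1}, g)) = d \cdot \frac{\partial}{\partial t} \log \Res(f_0, \dots, f_{k-1}, f_k + tg) \Big|_{t=0}.
\]
Both sides are continuous in $f$ where $\Res(f) \neq 0$, so we may assume that \eqref{eq:Poisson} applies.
Then the right hand side is $d \Tr_{A/\C}(g/f_k)$.

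Consider the linear form $h \mapsto \lambda_0(h/f_k)$ on the forms of degree $\sigma$.
It vanishes on $I_\sigma$, because $\sigma - d < k(d-1)$.
Euler's identity gives $\Jac(f_0, \dots, f_{k-1}, g) = d \cdot gJ$ in $A$, so the value at this Jacobian is $d \Tr_{A/\C}(g/f_k)$.
For $g = f_k$ the value is $d^{k+1}$.
By Proposition \ref{prop:classical}(2), the linear form is $\res_f$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:support}
Suppose $\Res(f) \neq 0$.
Let $\Delta(f)$ be the least common denominator of the numbers $\res_f(h)$, where $h$ runs over the integral forms of degree $\sigma$.
Then $\Delta(f)$ and $\Res(f)$ have the same prime divisors.
\end{lem}

\begin{proof}
We saw in \S \ref{sss:residue} that every prime divisor of $\Delta(f)$ divides $\Res(f)$.
Conversely, let $l \nmid \Delta(f)$ be a prime.
Reducing $\res_f$ modulo $l$ and using Proposition \ref{prop:classical}(2), we see that $\det(f_{ij})$ does not lie in the ideal $(f)$ of $\F_l[x]$.

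Let $\fm$ be the maximal ideal of $\F_l[[x]]$.
By prime avoidance, there is a system of parameters $f'$ with $f_i' \equiv f_i$ modulo $\fm^{\sigma+2}$.
We may write $f_i' = \sum_j f_{ij}' x_j$ with $f_{ij}' \equiv f_{ij}$ modulo $\fm^{\sigma+1}$.
By a theorem of Wiebe \cite{Wie69}, $\det(f_{ij}')$ generates the socle of $\F_l[[x]]/(f')$, so it lies in every nonzero ideal of that ring.
If the image of $\fm^{\sigma+1}$ were nonzero, we would get $\det(f_{ij}) \in (f) + \fm^{\sigma+1}$.
This is impossible, as $\det(f_{ij})$ is a form of degree $\sigma$ outside $(f)$.
Hence $\fm^{\sigma+1} \subset (f') \subset (f) + \fm^{\sigma+2}$.
Thus $(f)$ contains all forms of degree $\sigma+1$, and $l \nmid \Res(f)$.
\end{proof}

\subsection{An application of the sieve}\label{ss:sieve}

The aim of this subsection is the following estimate.

\begin{prop}\label{prop:sieve}
Let $f \in \mathcal{F}(d, b)$ be uniformly random.
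The probability that $\Res(f) \neq 0$ and $\log \gamma(f) \leq (\log N)^2$ tends to $1$ as $d \to \infty$, uniformly for $b \geq 10k \log_2 d$.
\end{prop}

For the small primes we use the closed point sieve of Poonen \cite{Poo04}, and for the large primes an argument in the manner of Ekedahl \cite{Eke91}.

\begin{lem}\label{lem:Haar}
Let $l$ be a prime and $d \geq 4$, and let the coefficients of $f$ be independent and Haar distributed in $\Z_l$.
\begin{itemize}
\item[(1)]
We have $\Prob(l \mid \Res(f)) = O(l^{-1})$ and $\Prob(l^2 \mid \Res(f)) = O(l^{-2})$, uniformly in $l$ and $d$.
\item[(2)]
For fixed $l$, we have $\lim_{j \to \infty} \limsup_{d \to \infty} \Prob(l^j \mid \Res(f)) = 0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Z \subset \bP^k_{\Z_l}$ be the zero scheme of $f$.
If $Z$ has finite length, then $f$ is a regular sequence in $\Z_l[x]$.
The resultant is the determinant of the Koszul complex in any large degree \cite{Cha93}, so in this case
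\begin{equation}\label{eq:length}
\ord_l \Res(f) = \sum_{z \in Z} \deg(z) \length(\OO_{Z, z}).
\end{equation}

A random form of degree $d$ vanishes at a given closed point of degree $t$ with probability at most $l^{-\min(t, d)}$ (see \cite[Lemma 2.5]{Poo04}).
Hence it vanishes on a given subvariety of $\bP^k_{\F_l}$ of positive dimension with probability at most $l^{-d}$.
Choose $f_0, \dots, f_k$ one after another.
By B\'ezout's theorem, the zero set of the forms chosen before each step has at most $D$ irreducible components modulo $l$.
Therefore, outside an event of probability $O(D l^{-d/2}) = O(l^{-2})$, the scheme $Z$ has finitely many closed points, all of degree at most $d/2$.

There are at most $2 l^{kt}$ closed points of degree $t$.
Distinct closed points of total degree at most $d$ impose independent conditions on the forms of degree $d$.
So, for $t \leq d/2$, the probability that $Z$ has a point of degree $t$ is at most $2l^{kt} \cdot l^{-(k+1)t} = 2l^{-t}$, and the probability that it has two points of degree $1$ is $O(l^{-2})$.
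Suppose that a given point of degree $1$, with maximal ideal $\fm$ in $\bP^k_{\Z_l}$, lies in $Z$.
Then the $f_i$ give $k+1$ independent uniform vectors in the $(k+1)$-dimensional space $\fm/\fm^2$.
They fail to span it with probability $O(l^{-1})$, and when they span it the local length is $1$.
Together with \eqref{eq:length}, this proves (1).

For (2), the points of degree $> t_0$ occur with probability $O(l^{-t_0}) + O(D l^{-d/2})$.
So it suffices to bound the length at one fixed closed point.
Its completed local ring $(\OO, \fm)$ in $\bP^k_{\Z_l}$ has dimension $k+1$, and each non-maximal prime ideal has Haar measure zero.
Hence $k+1$ random elements of $\OO$ almost surely generate an ideal of finite colength, and the probability that the colength is at least $i$ tends to $0$ as $i \to \infty$.
This event depends only on the classes modulo $\fm^i$.
For large $d$, the classes of the $f_j$ are uniform in $\OO/\fm^i$, and (2) follows.
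\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sieve}]
Put $Y = N^4$.
The hypothesis on $b$ gives $2^b \geq D^{10}$, so $DY^2/2^b = D^9 b^8/2^b$ tends to $0$.

First we treat the primes $l > Y$.
Since $\Res$ is irreducible, the polynomial $P_f$ with indeterminate coefficients is irreducible, and hence separable.
Thus $\disc(P_f)$ is a nonzero polynomial of degree $O(D^2)$ in the coefficients of $f$, and it vanishes with probability $O(D^2/2^b)$.
Let $t \in \{0, \dots, Y-1\}$ be uniformly random.
The distributions of $f$ and $f + tv$ differ by $O(Y/2^b)$ in total variation, so we may study $f + tv$.
Fix $f$ with $\disc(P_f) \neq 0$.
A prime that divides $P_f(t)$ and $P_f'(t)$ divides $\disc(P_f)$, and by \eqref{eq:heights} there are $O(D^2 b)$ such primes.
As $P_f$ is monic, each of them that exceeds $Y$ divides $P_f(t)$ for $O(D)$ values of $t$.
Also $P_f(t) = 0$ for $O(D)$ values of $t$.
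Since $D^3 b/Y$ tends to $0$, with probability tending to $1$ we have $\Res(f) \neq 0$ and all prime divisors of $\gamma(f)$ are at most $Y$.

It remains to bound the part of $\Res(f)$ composed of primes $l \leq Y$.
Modulo any integer up to $Y^2$, each class of systems has at most $(1 + Y^2/2^b)^{O(D)} \leq 2$ times its probability under the uniform distribution, for large $d$.
So Lemma \ref{lem:Haar} applies up to a factor $2$.
Let $\eta > 0$.
By part (1), there is $l_0$ such that, with probability at least $1 - \eta$, no prime $l \in (l_0, Y]$ satisfies $l^2 \mid \Res(f)$.
By part (2), there is $j$ such that, for large $d$ and with probability at least $1 - \eta$, no prime $l \leq l_0$ satisfies $l^j \mid \Res(f)$.
When all these events occur, we have
\[
\log \gamma(f) \leq j \sum_{l \leq l_0} \log l + \sum_{l \leq Y,\ l \mid \Res(f)} \log l.
\]
By part (1), the last sum has expectation $O(\log Y) = O(\log N)$.
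Markov's inequality finishes the proof, as $\eta$ is arbitrary.
\end{proof}

\subsection{Deducing Theorems \ref{thm:main} and \ref{thm:support} and Corollary \ref{cor:recurrence}}\label{ss:deduce}

In this subsection we assume Theorem \ref{thm:residue}.
Theorem \ref{thm:main} is the combination of Proposition \ref{prop:sieve} with the next proposition, applied with a smaller $\varepsilon$.
The idea of computing a large divisor as a denominator and the cofactor by Chinese remaindering is borrowed from the determinant algorithm of Abbott, Bronstein, and Mulders \cite{ABM99}.

\begin{prop}\label{prop:adaptive}
There is a randomized algorithm which, for every $f \in \mathcal{F}(d, b)$, runs in expected time $O(N^{1+\varepsilon} \log(2\gamma(f)))$ and returns $\Res(f)$ with probability at least $3/4$.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:modp} to a random $p \in \cP$, and return $0$ if it fails.
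This is always correct when $\Res(f) = 0$.
If it succeeds, then $\Res(f) \neq 0$.
The form $h_f$ has coefficients of $O(B)$ bits, so Theorem \ref{thm:residue} and Lemma \ref{lem:logder} give the denominator $Q$ of $P_f'(0)/P_f(0)$ in expected time $O(N^{1+\varepsilon})$.
We have $\Res(f) = Qg$ with $g = \pm\gamma(f)$.

Next we repeat the following round.
We choose a random $p \in \cP$ and compute $g$ modulo $p$ by Proposition \ref{prop:modp}, giving up if it fails.
We let $\tilde{g}$ be an integer of least absolute value that satisfies all the congruences found so far (initially $\tilde{g} = 0$).
As soon as a round leaves $\tilde{g}$ unchanged, we return $Q\tilde{g}$.

Each round takes time $\Os(N)$.
A round that changes $\tilde{g}$ uses a new prime, and $\tilde{g} = g$ once the product of the primes exceeds $2\gamma(f)$.
So there are $O(\log(2\gamma(f))) = O(DB)$ rounds.
When $\Res(f) \neq 0$, something can go wrong only if some chosen $p$ divides $\Res(f)$, or divides the current value of $g - \tilde{g} \neq 0$, or if Proposition \ref{prop:modp} fails for a prime not dividing $\Res(f)$.
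Both integers have $O(DB)$ bits by \eqref{eq:heights}.
The total probability is less than $1/4$ if $c_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
We test whether $\Res(f) = 0$ as in the preceding proof.
If it is nonzero, then by Lemma \ref{lem:support} it suffices to find $\Delta(f)$.
For a prime $l \mid \Delta(f)$, the integral forms $h$ with $\ord_l \res_f(h) > -\ord_l \Delta(f)$ form a proper subgroup.
A form with random coefficients in $\{0, 1\}$ lies in this subgroup with probability at most $1/2$.
There are $O(DB)$ such primes $l$.
Hence, with probability at least $7/8$, the integer $\Delta(f)$ is the least common denominator of the residues of $O(\log N)$ random forms.
We compute these by Theorem \ref{thm:residue}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:recurrence}]
We may assume $n \geq 1$.
Put $k = 1$, $d = n+1$, $z = x_1/x_0$, and
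\[
f_0 = x_0^d G(z), \qquad f_1 = x_1^d, \qquad h = x_0^{2d-2} F(z).
\]
Then $\Res(f) \neq 0$.
Choose $U, U' \in \Q[z]$ with $UG + U' z^d = 1$.
The rows $x_0^{-d}(U, U')$ and $x_1^{-d}(0, 1)$ form a certificate.
By \eqref{eq:res}, $\res_f(h)$ is the coefficient of $z^n$ in $FU$, which is that in $F/G$.
\end{proof}

\section{Construction of the remainders}\label{s:alg}

From now on, our task is to prove Theorem \ref{thm:residue}, and we fix $f$ and $h$ as in its statement.
We introduce the algebra in \S \ref{ss:alg}.
We control the degrees of its elements in \S \ref{ss:width}, and their coefficients in \S \ref{ss:rem}.

\subsection{The \v{C}ech--Koszul algebra}\label{ss:alg}

We use the \v{C}ech complex of the Koszul complex of $f$ for the standard covering of $\bP^k_\Z$.
This double complex is familiar from the theory of resultants (see \cite[Chapter 3]{GKZ94}).
What matters here is its multiplication.

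Let $\xi_0, \dots, \xi_k$ be the generators of an exterior algebra, and let $\xi_U$ be their ordered product over $U \subset \{0, \dots, k\}$.
For a nonempty subset $J \subset \{0, \dots, k\}$, let $\cC_J$ be the free abelian group on the monomials
\[
x^\alpha \xi_U \qquad \text{with} \quad \alpha \in \Z^{k+1}, \quad \sum_j \alpha_j = -d \cdot \# U, \quad \alpha_j \geq 0 \text{ for } j \notin J.
\]
We give such a monomial the degree $\# J - 1 - \# U$, and we put $\cC = \bigoplus_J \cC_J$.
The component of $y \in \cC$ at $J = \{j_0 < \dots < j_q\}$ is written $y_J$ or $y_{j_0 \dots j_q}$.

Let $\iota$ be the antiderivation with $\iota(\xi_i) = f_i$.
We define
\[
(\delta y)_J = \sum_{i=0}^q (-1)^i y_{J \setminus \{j_i\}}, \qquad
(\partial y)_J = (\delta y)_J + (-1)^q \iota(y_J),
\]
where $y_\emptyset = 0$.
If $y$ has degree $a$ in the $\xi_i$, the product is defined by
\begin{equation}\label{eq:cup}
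(yz)_{j_0 \dots j_q} = \sum_{i=0}^q (-1)^{a(q-i)} y_{j_0 \dots j_i} \wedge z_{j_i \dots j_q}.
\end{equation}
These are the usual formulas for \v{C}ech cochains with values in a sheaf of differential graded algebras.
So $\cC$ is an associative graded algebra, whose unit $1$ has the component $1$ at each singleton, and we have $\partial^2 = 0$ and
\[
\partial(yz) = (\partial y) z + (-1)^{\deg y} y \, \partial z.
\]

For $y \in \cC$ of degree $-1$, let $\kappa(y)$ be $(-1)^{k(k-1)/2}$ times the coefficient of $(x_0 \cdots x_k)^{-1} \xi_{\{0, \dots, k\}}$ in $h \cdot y_{0 \dots k}$.

\begin{lem}\label{lem:Theta}
Let $R$ be a commutative ring.
\begin{itemize}
\item[(1)]
We have $\kappa(\partial y) = 0$ for every $y \in \cC \otimes R$ of degree $-2$.
\item[(2)]
Let $(r_{ji})$ be a certificate over $R$, and put $r_j = \sum_i r_{ji} \xi_i$.
Define $\Theta \in \cC \otimes R$ by
\[
\Theta_{j_0 \dots j_q} = (-1)^{q(q-1)/2} \, r_{j_0} \wedge \dots \wedge r_{j_q}.
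\]
Then $\Theta$ has degree $-1$, and we have $\partial \Theta = 1$ and $\kappa(\Theta) = \res_f(h)$.
\end{itemize}
\end{lem}

\begin{proof}
(1)
The image of $\iota$ does not involve $\xi_{\{0, \dots, k\}}$.
Every monomial in $(\delta y)_{0 \dots k}$ has a nonnegative exponent, and this remains true after multiplication by $h$.

(2)
We have $(\partial \Theta)_j = \iota(r_j) = 1$.
Let $q \geq 1$, and write $r_J = r_{j_0} \wedge \dots \wedge r_{j_q}$.
Then $\iota(r_J) = \sum_i (-1)^i r_{J \setminus \{j_i\}}$.
So $(\partial \Theta)_J$ is this sum multiplied by $(-1)^{(q-1)(q-2)/2} + (-1)^{q + q(q-1)/2} = 0$.
The last assertion is \eqref{eq:res}.
\end{proof}

\subsection{Reduction of the width}\label{ss:width}

The {\it width} of $y \in \cC$ is the least $w \geq 0$ such that all exponents $\alpha_j$ occurring in $y$ are at least $-w$.
These exponents are then at most $kw$, and $y$ has $O((w+1)^k)$ terms.
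Width is subadditive under multiplication and is not increased by $\partial$.
We define $\nm{y}$ as the sum of the absolute values of all coefficients, so that $\nm{yz} \leq \nm{y} \nm{z}$.
A product in $\cC$, or an application of $\partial$, amounts to $O(1)$ products of Laurent polynomials in $k$ variables.

\begin{prop}\label{prop:Phi}
There is an additive map $\Phi: \cC \to \cC$ of degree $0$ with the following properties.
\begin{itemize}
\item[(a)] We have $\Phi \partial = \partial \Phi$ and $\Phi(1) = 1$.
\item[(b)] For every $y$, the width of $\Phi(y)$ is at most $(k+1)d$, and $\nm{\Phi(y)} \leq 2^{O(B)} \nm{y}$.
\item[(c)] The element $\Phi(y)$ is computed by $O(1)$ additions, applications of $\partial$, and rearrangements of terms, none of which increases the width.
\end{itemize}
\end{prop}

\begin{proof}
Call $\alpha$ {\it mixed} if it has both a negative and a nonnegative entry.
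If $x^\alpha \xi_U$ occurs in $\cC$ and $\alpha$ is not mixed, then either $\alpha = 0$, or all $\alpha_j$ are negative with sum at least $-(k+1)d$.
Let $\Pi$ be the projection onto the span of these monomials.
Its values have width at most $(k+1)d$.

The operator $\delta$ preserves the part of $\cC$ belonging to a fixed pair $(\alpha, U)$.
On this part we define $\eta$ as follows.
If $\alpha$ is not mixed, then $\eta = 0$.
If $\alpha$ is mixed, let $j$ be the least index with $\alpha_j \geq 0$, and put
\[
(\eta y)_{j_0 \dots j_{q-1}} = y_{j j_0 \dots j_{q-1}},
\]
where cochains are regarded as alternating in their indices.
This lies in $\cC$ because $\alpha_j \geq 0$.
For mixed $\alpha$, the usual computation gives $\delta \eta + \eta \delta = 1$; at the singletons it uses $y_j = 0$, which holds because another entry of $\alpha$ is negative.
Hence $\delta \eta + \eta \delta = 1 - \Pi$ on $\cC$.

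Put $\phi = 1 - \partial \eta - \eta \partial$ and $\Phi = \phi^{k+2}$.
The property (a) holds since $\eta(1) = 0$ and $\partial(1) = 0$.
The property (c) and the bound on the norm are clear.
Finally, we have $\phi = \Pi - \Psi$, where $\Psi$ lowers the degree in the $\xi_i$ by one and does not increase the width.
Since $\Psi^{k+2} = 0$, every nonzero word in the expansion of $(\Pi - \Psi)^{k+2}$ contains $\Pi$.
This gives the bound on the width.
\end{proof}

\subsection{Remainders of high order}\label{ss:rem}

We now choose the base of the expansion.

\begin{setting}\label{setting}
We apply Proposition \ref{prop:modp} to random primes $p \in \cP$ until it succeeds.
By \eqref{eq:heights}, the expected number of trials is $O(1)$.
This is the only use of randomness.

Let $W = O(D)$ be the number of monomials of $\cC$ of width at most $(k+1)d$.
Choose an integer $M = 2^{O(B)}$ with $M \geq 2^B$ and $M \geq \nm{h}$ such that $\nm{\partial y} \leq M \nm{y}$ and $\nm{\Phi(y)} \leq M \nm{y}$ for all $y$.
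Put $H_0 = 2MW$, and let $\rho$ be the least power of $p$ with $\rho \geq 2H_0^2$.
Then $\rho = 2^{O(B)}$.
\end{setting}

\begin{lem}\label{lem:theta}
Let $E = O(D^{1/m})$ be a positive integer.
In time $\Os(DB)$, we can compute $\theta \in \cC$ of degree $-1$ and width $O(d)$, with coefficients in $[0, \rho^E)$, such that $\partial \theta \equiv 1$ modulo $\rho^E$.
\end{lem}

\begin{proof}
Proposition \ref{prop:modp} and Lemma \ref{lem:Theta}(2) give such an element modulo $p$.
Put $u = 1 - \partial \theta$.
Then $\partial u = 0$, and
\[
1 - \partial \Phi(\theta + \theta u) = \Phi(1 - (1-u)(1+u)) = \Phi(u^2).
\]
So replacing $\theta$ by $\Phi(\theta + \theta u)$ doubles the $p$-adic precision.
We do this $O(\log N)$ times, reducing the coefficients modulo $\rho^E$ each time.
\end{proof}

\begin{defn}\label{defn:rem}
Let $n \geq 0$ and $H \geq 1$.
An element $\pi \in \cC$ of degree $0$ is an {\it $n$-th remainder of size $H$} if $\nm{\pi} \leq H$ and there exists $y \in \cC$ of degree $-1$ such that
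\begin{equation}\label{eq:rem}
1 = \rho^n \pi + \partial y, \qquad \nm{y} \leq H \rho^n.
\end{equation}
It is called {\it reduced} if it has size $H_0$ and width at most $(k+1)d$.
\end{defn}

Note that \eqref{eq:rem} implies $\partial \pi = 0$, and that $1$ is a reduced $0$-th remainder.
The element $y$ is large and will never be computed.

\begin{lem}\label{lem:rem}
Let $\pi$ be an $n$-th remainder of size $H$.
\begin{itemize}
\item[(1)]
If $\pi'$ is an $n'$-th remainder of size $H'$, then $\pi \pi'$ is an $(n+n')$-th remainder of size $2HH'$.
\item[(2)]
If $H \leq \rho$ and $\pi$ has width $O(d)$, then a reduced $(n+1)$-th remainder can be computed from $\pi$ in time $\Os(DB)$.
\end{itemize}
\end{lem}

\begin{proof}
(1)
With $y$ and $y'$ as in \eqref{eq:rem}, we have
\[
1 = \rho^n \pi (\rho^{n'} \pi' + \partial y') + \partial y = \rho^{n+n'} \pi \pi' + \partial(y + \rho^n \pi y').
\]
The bounds follow from the submultiplicativity of the norm.

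(2)
This step is an analogue of Montgomery's reduction \cite{Mon85}.
Let $z$ be obtained from $\Phi(\theta \pi)$ by reducing the coefficients into $[0, \rho)$.
Then $\nm{z} \leq W\rho$, and $\partial z \equiv \Phi((\partial \theta) \pi) \equiv \Phi(\pi)$ modulo $\rho$.
So $\pi'' = (\Phi(\pi) - \partial z)/\rho$ lies in $\cC$ and has width at most $(k+1)d$.
Applying $\Phi$ to \eqref{eq:rem}, we obtain
\[
1 = \rho^{n+1} \pi'' + \partial(\Phi(y) + \rho^n z).
\]
Since $H \leq \rho$, we have $\nm{\pi''} \leq M + MW \leq H_0$ and $\nm{\Phi(y) + \rho^n z} \leq (M + W)\rho^{n+1} \leq H_0 \rho^{n+1}$.
\end{proof}

\begin{prop}\label{prop:rem}
For any $n = O(D)$, a reduced $n$-th remainder can be computed in time $\Os(DB)$.
\end{prop}

\begin{proof}
Since $2H_0^2 \leq \rho$, Lemma \ref{lem:rem} lets us pass from a reduced $n$-th remainder to a reduced $(n+1)$-th one, and also to a reduced $(2n+1)$-th one.
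Starting from $0$, we reach any $n$ in $O(\log(n+2))$ such steps.
\end{proof}

\section{The digits of the residue and the proof of Theorem \ref{thm:residue}}\label{s:digits}

We keep Setting \ref{setting}.
In \S \ref{ss:digits}, we show that certain integers $t_n$ determine the residue.
They are computed all at once in \S \ref{ss:project}.

\subsection{Recovering the residue}\label{ss:digits}

\begin{lem}\label{lem:height}
There is an integer $c_0$, depending only on $k$, such that the numerator and the denominator of $\res_f(h)$ have absolute value at most $2^{c_0 DB}$.
\end{lem}

\begin{proof}
A certificate over $\Q$ is obtained by solving $\sum_i q_{ji} f_i = x_j^{\sigma+1}$.
These are linear systems with one common matrix, which has $O(D)$ rows and whose columns have norm $2^{O(B)}$.
By Cramer's rule and Hadamard's inequality, there is a solution whose common denominator and numerators are $2^{O(DB)}$.
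Now use \eqref{eq:res}.
\end{proof}

Put $n_0 = 2c_0 D + 1$.
Let $T$ be the least integer with $T^m > n_0$, and put $E = mT + 3$.
We compute $\theta$ as in Lemma \ref{lem:theta}.
By Proposition \ref{prop:rem}, we compute a reduced $T^i$-th remainder $\pi_i$ for each $0 \leq i < m$.
For $n = \sum_i e_i T^i$ with $0 \leq e_i < T$, we define
\[
\pi^{(n)} = \pi_0^{e_0} \pi_1^{e_1} \cdots \pi_{m-1}^{e_{m-1}},
\]
and we let $t_n \in [0, \rho^E)$ be the reduction of $\kappa(\theta \pi^{(n)})$ modulo $\rho^E$.
By Lemma \ref{lem:rem}(1), $\pi^{(n)}$ is an $n$-th remainder of size $(2H_0)^{mT} \leq \rho^{mT}$.

\begin{lem}\label{lem:window}
For $0 \leq n \leq n_0$, there is an integer $s_n$ with $|s_n| \leq \rho^{n+E-2}$ such that
\[
\res_f(h) \equiv \rho^n t_n + s_n \pmod{\rho^{n+E} \Z_{(p)}}.
\]
We may take $s_0 = 0$.
\end{lem}

\begin{proof}
Since $p \nmid \Res(f)$, Lemma \ref{lem:Theta}(2) provides $\Theta \in \cC \otimes \Z_{(p)}$ with $\partial \Theta = 1$ and $\kappa(\Theta) = \res_f(h)$.
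Write $\pi = \pi^{(n)}$ and take $y$ as in \eqref{eq:rem}, with $y = 0$ if $n = 0$.
Multiplying \eqref{eq:rem} by $\Theta$ on the left, we get
\[
\Theta = \rho^n \Theta \pi + \Theta \, \partial y = \rho^n \Theta \pi + y - \partial(\Theta y).
\]
By Lemma \ref{lem:Theta}(1), this gives $\res_f(h) = \rho^n \kappa(\Theta \pi) + \kappa(y)$.
Moreover, we have
\[
\partial(\Theta \theta \pi) = \theta \pi - \Theta (\partial \theta) \pi \equiv \theta \pi - \Theta \pi \pmod{\rho^E},
\]
so $\kappa(\Theta \pi) \equiv t_n$ modulo $\rho^E$.
Finally, $s_n = \kappa(y)$ satisfies $|s_n| \leq \nm{h} \nm{y} \leq \rho^{1 + mT + n}$.
\end{proof}

\begin{prop}\label{prop:recover}
Given $t_0, \dots, t_{n_0}$, we can compute $\res_f(h)$ in time $\Os(DB)$.
\end{prop}

\begin{proof}
Put $u_n = \rho^n t_n + s_n$.
By Lemma \ref{lem:window}, the number $g_n = (u_{n+1} - u_n)/\rho^{n+E}$ is an integer, and
\[
\Bigl| g_n - \frac{\rho t_{n+1} - t_n}{\rho^E} \Bigr| \leq \rho^{-1} + \rho^{-2} < \frac{1}{2}.
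\]
Hence we find $g_n$ by rounding, although we do not know the $s_n$.
We then form
\[
u_{n_0} = t_0 + \sum_{n < n_0} g_n \rho^{n+E},
\]
which is congruent to $\res_f(h)$ modulo $\rho^{n_0}$.
As $\rho^{n_0} > 2 \cdot 2^{2c_0 DB}$, Lemma \ref{lem:height} shows that rational reconstruction returns $\res_f(h)$.
The total size of the numbers involved is $\Os(DB)$, and every step takes quasi-linear time.
\end{proof}

\subsection{Computation of the projections}\label{ss:project}

\begin{prop}\label{prop:project}
The integers $\kappa(\theta \pi^{(n)})$ for all $0 \leq n < T^m$ can be computed in total time $\Os(DB)$.
\end{prop}

\begin{proof}
We first compute the $mT$ elements $\pi_i^e$ with $0 \leq e < T$.
They have width $O(Td)$ and norm at most $\rho^T$, so this takes time $\Os(DB)$.

Only the component of $\theta \pi^{(n)}$ at $\{0, \dots, k\}$ matters.
Write $[j, j']$ for $\{j, j+1, \dots, j'\}$.
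By \eqref{eq:cup}, that component is
\begin{equation}\label{eq:chains}
\sum_{0 \leq j_0 \leq j_1 \leq \dots \leq j_m = k}
\pm \, \theta_{[0, j_0]} \wedge (\pi_0^{e_0})_{[j_0, j_1]} \wedge \dots \wedge (\pi_{m-1}^{e_{m-1}})_{[j_{m-1}, j_m]}.
\end{equation}
The degree of each factor in the $\xi_i$ is determined by the length of its interval, so the sign depends only on the chain $(j_0, \dots, j_m)$.
There are $O(1)$ chains, and we treat them separately.

Fix a chain, and let $X$ be the set of $i$ with $j_i < j_{i+1}$.
The key point is that $\# X \leq k$, however large $m$ is.
For $i \notin X$, the component $a_i = (\pi_i)_{j_i}$ is a Laurent polynomial of degree $0$ in $x$, free of the $\xi$'s.
Taking the component at a singleton is a ring homomorphism, so the corresponding factor of \eqref{eq:chains} is $a_i^{e_i}$.
This factor commutes with all the others.

Now fix also the exponents $(e_i)_{i \in X}$, for which there are at most $T^k$ choices.
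We multiply together $h$, the factor coming from $\theta$, and the factors with $i \in X$.
The product is $G \, \xi_{\{0, \dots, k\}}$, where $G$ is a homogeneous Laurent polynomial with exponents $O(Td)$ and $\nm{G} \leq 2^{O(TB)}$.
Up to a known sign, the contribution of the chain to $\kappa(\theta \pi^{(n)})$ is
\[
\mu\Bigl( \prod_{i \notin X} a_i^{e_i} \Bigr),
\qquad \text{where $\mu(a)$ is the coefficient of $(x_0 \cdots x_k)^{-1}$ in $Ga$}.
\]
The values of $\mu$ on the monomials are coefficients of $G$.
We regard the $a_i$ as Laurent polynomials in $x_1/x_0, \dots, x_k/x_0$, and put $a_i = 1$ for $i \in X$.
Lemma \ref{lem:KU}(1), with $\beta = O(TB)$, computes these contributions for all $(e_i)_{i \notin X}$ in time $\Os(DB)$.
Since $T^k = O(D^{k/m})$, the sum over all the choices is again $\Os(DB)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:residue}]
We choose $p$ and $\rho$ as in Setting \ref{setting}, and compute $\theta$ and $\pi_0, \dots, \pi_{m-1}$.
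Proposition \ref{prop:project} gives $t_0, \dots, t_{n_0}$, and Proposition \ref{prop:recover} gives $\res_f(h)$.
The answer is always correct, and the expected time is $\Os(DB)$.
For $m$ large in terms of $k$ and $\varepsilon$, this is $O(N^{1+\varepsilon})$.
\end{proof}

In view of \S \ref{ss:deduce}, Theorems \ref{thm:main} and \ref{thm:support} and Corollary \ref{cor:recurrence} are now proved as well.

\end{document}
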